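\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\E}[1]{{\rm E}\left[{#1}\right]}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title{A Nonlinear Shannon Limit for Optical Fiber \\ with Anomalous Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of the waveform channel defined by the stochastic nonlinear Schr\"odinger equation with anomalous dispersion is shown to be bounded in the launch power when the root-mean-square bandwidth along the fiber is bounded. The reason is that no launch signal can prevent spectral broadening. For a fixed amplifier band, every signal of large power $P$ acquires a bandwidth of at least $P^{\alpha}$, where $\alpha$ is any number below $1/18$. For wideband noise and signals of bounded kurtosis, the bandwidth is at least $\sqrt{P}$ up to logarithmic factors. For receivers that operate inside a fixed amplifier band, the spectral efficiency tends to zero with $P$ for all codes. The bounds are uniform in the block length and use no discretization of space or time.
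\end{abstract}

\section{Introduction}
\label{sec:intro}
The known achievable rates of optical fiber rise with the launch power, reach a peak, and then fall~\cite{Mitra01,Essiambre10}. The peak is often called the nonlinear Shannon limit. A true limit requires a converse, however, and the survey~\cite{Secondini17} points out that none had been established.

The standard converse is due to Kramer, Yousefi, and Kschischang~\cite{Kramer15}, see also~\cite{Yousefi15}. They bound the spectral efficiency of a split-step model by $\log(1+{\rm SNR})$, where they normalize by the largest bandwidth $W$ that the signal occupies along the fiber. This bound grows with the power, and it leaves open how $W$ depends on the power. Later work on discretized models found saturation for a fixed step size~\cite{Yousefi16} and unbounded growth for a vanishing step size~\cite{Sefidgaran22}. These models fix the sampling rate, and~\cite{Sefidgaran22} lists spectral broadening as an open problem. Broadening and spectral efficiency peaks for Gaussian inputs are studied in~\cite{Yangzhang18,Kazakopoulos25}.

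The closest result to ours is by Kramer~\cite{Kramer18}. He shows that the bandwidth grows at least as $\sqrt{P}$, and that the spectral efficiency decays, for any launch signal. His analysis needs an explicit solution, and it therefore assumes zero dispersion and idealized noise statistics. In the mathematics literature, lower bounds on higher Sobolev norms are known for Schr\"odinger equations with small dispersion or viscosity on a fixed torus~\cite{Kuksin97,Huang20}.

We study the stochastic nonlinear Schr\"odinger equation (NLSE) itself, with the anomalous dispersion of standard single-mode fiber. We normalize by the maximal bandwidth as in~\cite{Kramer15}, and we measure bandwidth by the root-mean-square (rms) frequency. There are three results, all uniform in the block length.
\begin{enumerate}
\item For a fixed amplifier band and any $\alpha<1/18$, every launch signal of large power $P$ has $W\ge P^\alpha$ (Theorem~\ref{thm:fixed}).
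\item If the noise covers the frequencies of order $\sqrt P$ and the signal has bounded kurtosis, then $W\ge\sqrt{P}$ up to logarithmic factors (Theorem~\ref{thm:wide}).
\item A receiver inside a fixed amplifier band obtains a rate of at most a constant times $\log(2+W)$, whatever the power. Its spectral efficiency tends to zero with $P$ (Theorem~\ref{thm:cap}).
\end{enumerate}
To our knowledge, this is the first proof of a power-independent capacity bound for the continuous NLSE with both dispersion and nonlinearity.

The mechanism is modulational instability, which is classical for a continuous wave~\cite{Agrawal}. A converse must treat all signals, including signals whose fine structure is designed to counteract the instability. We show that a strong narrowband field has a nearly flat power profile, that such a profile is unstable, and that the rest of the field cannot cancel the fresh noise that drives the instability.

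The choice of bandwidth matters. The results cover every spectral mask with a finite second moment, but they do not cover the 99\% power bandwidth. They also do not bound the number of bits per second when unlimited broadening is permitted.

Sec.~\ref{sec:prelim} collects facts on martingales and entropy, and Sec.~\ref{sec:signal} describes the channel. Secs.~\ref{sec:fixed} and~\ref{sec:wide} derive the bandwidth bounds, and Sec.~\ref{sec:capacity} derives the capacity bound. Sec.~\ref{sec:discussion} interprets and extends the results, and Sec.~\ref{sec:conclusions} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Notation}
We write $j=\sqrt{-1}$ and use natural logarithms. The letters $c$ and $C$ denote positive constants that may change from line to line, and $A$ denotes an absolute constant of the same kind. A standard complex Brownian motion $\beta$ is proper and has $\E{|\beta(z)|^2}=z$. The tools from stochastic calculus that we use can be found in~\cite{Revuz99}.

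\subsection{Martingales}
Let $X$ be the final value of a real, continuous, square-integrable martingale that starts at zero. Let $[X]$ be its quadratic variation and $X_{\max}$ its largest absolute value. Doob's inequality $\Pr[X_{\max}\ge x]\le \E{|X|}/x$ gives ${\rm E}[X_{\max}^{1/2}]\le 2\,\E{|X|}^{1/2}$. The Burkholder--Davis--Gundy inequality with exponent $1/2$ then gives
\begin{align} \label{eq:bdg}
  \E{[X]^{1/4}}^2 \le C\,\E{|X|}.
\end{align}

Next, let $U$ be known when the martingale starts, and let $\set G$ be any event. The event may depend on the future. We have
\begin{align} \label{eq:cancel}
  \E{|X|} \le 2\,\E{|U+X|\,1_{\set G}} + 2\sqrt{\E{X^2}\Pr[\set G^c]}.
\end{align}
To see this, condition on the past so that $U$ is constant and $X$ has mean zero. Then $|U|\Pr[\set G]\le \E{|U+X|1_{\set G}}+\E{|X|1_{\set G^c}}$. Now use $|X|\le|U+X|+|U|$ on $\set G$, remove the conditioning, and apply the Cauchy--Schwarz inequality.

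\subsection{Entropy with Drift}
Consider $L$ complex processes
\begin{align} \label{eq:drift}
  dY_l = d_l(z)\,dz+\sigma\,d\beta_l, \quad 0\le z\le 1
\end{align}
with deterministic initial values. The $\beta_l$ are independent standard complex Brownian motions for some filtration, and the drifts $d_l$ are continuous and adapted to it. Let $\hat k_l$ be the smallest integer $k\ge0$ with $\int_{1-2^{-k}}^1|d_l|^2dz<\sigma^2$. We claim that the vector $\ul Y$ of final values satisfies
\begin{align} \label{eq:entropy}
  h(\ul Y)\ge L\log\frac{\pi\sigma^2}{4e^2}-3\log 2\,\sum_l {\rm E}[\hat k_l].
\end{align}

Fix a vector $\ul k$ of nonnegative integers. Let $u_l$ equal $d_l$ from position $1-2^{-k_l}$ until $\int|u_l|^2dz$ reaches $\sigma^2$, and let $u_l=0$ elsewhere. By Girsanov's theorem, the processes $\beta_l+\sigma^{-1}\int u_l\,dz$ are independent Brownian motions under a measure $\mathbb Q$ with ${\rm E}_{\mathbb Q}[(d\mathbb P/d\mathbb Q)^2]\le e^{2L}$. Let $Y_l'$ be $Y_l(1-2^{-k_l})$ plus $\sigma$ times the remaining increment of the new Brownian motion. Then $\ul Y'=\ul Y$ on the event $\hat{\ul k}=\ul k$.

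Under $\mathbb Q$, the increment that starts last is independent of its starting value and of all other $Y_l'$. Integrating out the coordinates from the latest start to the earliest shows that $\ul Y'$ has a density of at most $D_{\ul k}=\prod_l 2^{k_l}/(\pi\sigma^2)$. For $f\ge0$ we thus have
\begin{align*}
  \E{f(\ul Y)\,1\{\hat{\ul k}=\ul k\}}\le e^L\Big(D_{\ul k}\int f^2\Big)^{1/2}.
\end{align*}
Hence $\ul Y$ has a density $p$. Choose $f=\sqrt p$, multiply by $D_{\ul k}^{-1/2}\prod_l2^{-k_l-1}$, and sum over $\ul k$. Jensen's inequality for the logarithm gives \eqref{eq:entropy}.

\section{Signal Propagation}
\label{sec:signal}
\subsection{Waveform Model}
With ideal distributed amplification, the optical field obeys~\cite{Essiambre10,Kramer15}
\begin{align*}
  \frac{\partial a}{\partial z}+j\frac{\beta_2}{2}\frac{\partial^2a}{\partial t^2}-j\gamma|a|^2a=n, \quad 0\le z\le z^*.
\end{align*}
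The noise $n$ is Gaussian and white in $z$, and its spectral density is $N_{\rm ASE}/z^*$ on the band $|f|\le B_n/2$. We assume $\gamma>0$ and $\beta_2<0$. Measure distance in units of $z^*$ and time in units of $t^*=\sqrt{|\beta_2|z^*/2}$, and set $q=\sqrt{\gamma z^*/2}\,a$. We obtain
\begin{align} \label{eq:nls}
  dq=j\left(q_{tt}+2|q|^2q\right)dz+d\xi, \quad 0\le z\le1.
\end{align}
As in the split-step model, a block of duration $T$ is extended periodically. The noise is then
\begin{align*}
  \xi(z,t)=\frac{\sigma}{\sqrt T}\sum_{|\omega_m|\le b}e^{j\omega_mt}\beta_m(z), \quad \omega_m=\frac{2\pi m}{T}
\end{align*}
where the $\beta_m$ are independent standard complex Brownian motions, $\sigma^2=\gamma z^*N_{\rm ASE}/(2t^*)$, and $b=\pi B_nt^*$. The noise power $\nu=\E{|\xi(1,t)|^2}$ lies between $\sigma^2b/(2\pi)$ and $3\sigma^2b/(2\pi)$ if $T\ge2\pi/b$.

A \emph{launch signal} is any random, smooth, $T$-periodic function $q(0,\cdot)$ of finite average power that is independent of the noise. No bound on its peaks or derivatives is assumed. Equation \eqref{eq:nls} has a unique global solution, which is a Markov process, see~\cite{Cheung19}. By standard energy estimates the solution is smooth in $t$, and its $H^1$ norm has finite moments given $q(0,\cdot)$.

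For an integrable $f$ on the real line with Fourier transform $\hat f$, the integral $\int f^*d\xi\,dt$ has variance $\sigma^2\|f\|_b^2\,dz$, where
\begin{align} \label{eq:bnorm}
  \|f\|_b^2=\frac1T\sum_{|\omega_m|\le b}|\hat f(\omega_m)|^2\le\frac{\nu}{\sigma^2}\|f\|_1^2.
\end{align}
Moreover, $\|f\|_b$ is at most the $L^2(0,T)$ norm of the periodization of $f$.

\subsection{Power and Bandwidth}
Define
\begin{align*}
  P(z)=\frac1T\int_0^T\E{|q|^2}dt, \qquad K(z)=\frac1T\int_0^T\E{|q_t|^2}dt.
\end{align*}
The launch power is $P=P(0)$, and we have $P(z)=P+\nu z$. The rms bandwidth about the center of the amplifier band is $W(z)=\sqrt{K(z)/P(z)}$, which is $W(z)/(2\pi t^*)$ in Hertz. We set $W=\sup_zW(z)$ and $K=\int_0^1K(z)\,dz$, so that
\begin{align} \label{eq:KW}
  K\le W^2(P+\nu).
\end{align}
We may assume that $K$ is finite, since otherwise there is nothing to prove.

\subsection{Balance Equations}
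Let $\rho=|q|^2$ and $J=\im(q^*q_t)$. It\^o's formula gives
\begin{align}
  d\rho&=-2J_t\,dz+dM \label{eq:rho}\\
  dJ&=-\left(2|q_t|^2-\rho^2-\tfrac12\rho_{tt}\right)_tdz+dN \label{eq:J}
\end{align}
where $M$ and $N$ start at zero and
\begin{align*}
  dM=\nu\,dz+2\re(q^*d\xi), \qquad dN=\im(q_t\,d\xi^*+q^*d\xi_t).
\end{align*}
Similarly, let $Q(z)=T^{-1}\int_0^T\E{\rho^2}dt$. The noiseless flow preserves $\int(|q_t|^2-\rho^2)\,dt$. If $K(0)$ and $Q(0)$ are finite, we thus have
\begin{align} \label{eq:energy}
  K(z)-Q(z)=K(0)-Q(0)+\nu_2z-4\nu\int_0^zP(z')\,dz'
\end{align}
where $\nu_2=\E{|\xi_t(1,t)|^2}\le\nu b^2$. The same identity holds given $q(0,\cdot)$.

\section{Bandwidth Bound}
\label{sec:fixed}
We derive a lower bound on $K$ for fixed $\sigma$ and $b$. We study a small space-time box in which the field has a large amplitude $r$, and we suppose that $q_t$ is small there. The argument has three steps.
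\begin{enumerate}
\item Show that $\rho$ is nearly constant in the box.
\item Rewrite \eqref{eq:rho} and \eqref{eq:J} as a perturbed Cauchy--Riemann equation. This forces the present field to cancel an integral of the future noise.
\item Show that the noise integral is large, and apply \eqref{eq:cancel}.
\end{enumerate}

\subsection{Local Problem}
Fix $0<\theta<1/9$ and a small $\epsilon>0$ for which $1/\epsilon$ is an integer. For large $r$, set
\begin{align*}
  w=r^\theta, \qquad \Lambda=r^\epsilon, \qquad \delta=\Lambda/r.
\end{align*}
In this section $c$ and $C$ may depend on $\theta,\epsilon,\sigma,b$, but not on $r$, $T$, or the signal. We write $x\lesssim y$ if $x\le C\Lambda^Ay$. Let $I_m=[-m\Lambda,m\Lambda]$. Let $\chi_m$ be a smooth cutoff with values in $[0,1]$ and bounded derivatives that is one on $I_m$ and zero outside $I_{m+1}$. Define $D(z)=\int_{I_{10}}|q_t|^2dt$.

Suppose $q(0,\cdot)$ is deterministic and
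\begin{align} \label{eq:hyp}
  \int_{I_1}\rho(0,t)\,dt\ge r^2\Lambda, \qquad \int_{I_{10}}\rho(0,t)\,dt\le C_0r^2\Lambda
\end{align}
where $C_0$ depends only on $\epsilon$. We will show that, if $r$ and $T$ exceed suitable constants, then
\begin{align} \label{eq:local}
  \Pr\left[\int_0^{2\delta}D\,dz\ge rw^2\right]\gtrsim1.
\end{align}

Let $\tau$ be the first $z$ at which $\int_0^zD$ reaches $rw^2$ or $\int\chi_9^2\rho\,dt$ reaches $2C_0r^2\Lambda$. By Doob's inequality, the suprema of $\|\chi_9M\|_2^2$ and $\|\chi_9N\|_2^2$ over $z\le\min(\tau,2\delta)$ have means $\lesssim r$ and $\lesssim rw^2$, respectively. Hence the bounds
\begin{align} \label{eq:MN}
  \|\chi_9M\|_2\le r, \quad \|\chi_9N\|_2\le r^2, \quad z\le\min(\tau,2\delta)
\end{align}
fail with probability $\lesssim1/r$. Let $\set G$ be the event that \eqref{eq:MN} holds and $\int_0^{2\delta}D<rw^2$. It suffices to show that $\Pr[\set G^c]\gtrsim1$.

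On $\set G$, equation \eqref{eq:rho} and the Cauchy--Schwarz inequality show that $\int\chi_9^2\rho\,dt$ changes by $\lesssim rw$ up to $\min(\tau,2\delta)$. We thus have $\tau>2\delta$ and
\begin{align} \label{eq:mass}
  \int_{I_9}\rho\,dt\le 2C_0r^2\Lambda, \quad z\le2\delta.
\end{align}
The estimates in the next two subsections hold pathwise on $\set G$.

\subsection{Peak Power}
Let $\psi$ be a smooth, even probability density that is supported on $[-1,1]$ and positive on $[-1/2,1/2]$. We write $f_d$ for the convolution in time of $f$ with $\psi(t/d)/d$.

Fix $t\in I_8$. Suppose that $\rho_d(z,t)\le R$ for all $z\le2\delta$, where $\Lambda/r\le d\le1$ and $R\ge\Lambda^2r^2w^2$. By \eqref{eq:mass}, this holds for $d=1$ and $R=\Lambda^2r^2w^2$. Let $d'=d/\Lambda$.

There is always a point of $[t-d,t+d]$ where $|q|\le\sqrt R$. If $D(z)\le R/(2d)$, then $|q|\le2\sqrt R$ on the whole interval, and so $\rho_{d'}(z,t)\le4R$. The remaining $z$ form a set $\set E$ of measure at most $2drw^2/R<2\delta$. By \eqref{eq:rho}, the variation of $\rho_{d'}-M_{d'}$ over $\set E$ is at most
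\begin{align*}
  2\int_{\set E}|\partial_tJ_{d'}|\,dz
  \overset{(a)}{\le}\frac{C}{d'^2}\int_{\set E}\sqrt{dRD}\,dz
  \overset{(b)}{\le}\frac{Cd\,rw^2}{d'^2}\le C\Lambda r^2w^2
\end{align*}
where $(a)$ uses $\int_{t-d'}^{t+d'}\rho\le CdR$ and $(b)$ uses the Cauchy--Schwarz inequality. We also have $|M_{d'}|\le Cr^{3/2}$ by \eqref{eq:MN}. Hence $\rho_{d'}(z,t)\le5R$ for all $z\le2\delta$.

After $1/\epsilon$ steps we reach the scale $1/r$. Writing $\tilde f=f_{1/r}$, we have
\begin{align} \label{eq:peak}
  \tilde\rho\lesssim r^2w^2 \quad\text{on } [0,2\delta]\times I_8.
\end{align}

\subsection{Flat Power Profile}
We test \eqref{eq:J} with an antiderivative of the power. This device is borrowed from the pressure estimates for compressible fluids~\cite{Lions98}. Let $\chi=\chi_5$ and define
\begin{align*}
  &\bar\rho(z)=\frac{\int\chi(\tilde\rho-\tilde M)\,dt}{\int\chi\,dt}, \qquad u=\tilde\rho-\tilde M-\bar\rho, \qquad G=\int_{-\infty}^t\chi u\,dt' \\
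  &\Phi(z)=\int G\,(\tilde J-\tilde N)\,dt, \qquad H(z)=\int\chi u^2\,dt.
\end{align*}
The function $G$ is supported on $I_6$. By \eqref{eq:hyp}, the number $\rho_0=\bar\rho(0)$ lies between $cr^2$ and $Cr^2$. By \eqref{eq:rho} we have $\bar\rho'=2\int\chi'\tilde J/\int\chi$, so that $|\bar\rho-\rho_0|\lesssim rw$.

Let $V=\widetilde{\rho^2}-\tilde\rho^2\ge0$. Equation \eqref{eq:J} gives
\begin{align} \label{eq:virial}
  \Phi'+\int\chi u\tilde\rho^2\,dt=\int G_z(\tilde J-\tilde N)\,dt+\int\chi u\left(2\widetilde{|q_t|^2}-V-\tfrac12\tilde\rho_{tt}\right)dt.
\end{align}
We have the following estimates, where all norms are over $I_6$.
\begin{itemize}
\item The Cauchy--Schwarz inequality and \eqref{eq:peak} give $\|\tilde\rho_t\|_2^2+\|\tilde J\|_2^2\lesssim r^2w^2D$.
\item Equation \eqref{eq:rho} and an integration by parts give $\|G_z\|_2\lesssim\|\tilde J\|_2$.
\item Both $V$ and $(\rho-\tilde\rho)^2$ are at most the squared oscillation of $\rho$ on a window of length $2/r$. This square is at most $4\int\rho\int|q_t|^2$, with both integrals over the window. Hence $\|V\|_1+\|\rho-\tilde\rho\|_2^2\lesssim w^2D$.
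\item The bounds \eqref{eq:MN}--\eqref{eq:peak} give $\|\tilde M\|_2\le r$ and $\|\tilde M_t\|_2+\|\tilde N\|_2\le Cr^2$. They also give $|u|\lesssim r^2w^2$ and $\|u\|_2^2\lesssim r^4w^2$, as well as the one-sided bound $-u\lesssim r^2$.
\end{itemize}
Use the one-sided bound for the term with $V$, and integrate the term with $\tilde\rho_{tt}$ by parts once. The right-hand side of \eqref{eq:virial} is then $\lesssim r^2w^2(D+r^2)$. On the left-hand side, $\int\chi u=0$ implies
\begin{align*}
  \int\chi u\tilde\rho^2\,dt=\int\chi u(u+\tilde M)(\tilde\rho+\bar\rho)\,dt\ge\frac12\int\chi(\tilde\rho+\bar\rho)(u^2-\tilde M^2)\,dt.
\end{align*}
We thus have
\begin{align*}
  \Phi'+cr^2H\lesssim r^2w^2(D+r^2), \qquad |\Phi|\lesssim r\sqrt{H(D+r^2)}
\end{align*}
where the second bound uses $\|G\|_\infty\lesssim\sqrt H$ and $\|\tilde J\|_1\lesssim r\sqrt D$.

Multiply the first bound by $\zeta^2$, where $\zeta=\sin(\pi z/(2\delta))$, and integrate by parts over $[0,2\delta]$. Since $|\zeta'|\le Cr$ and $\int(D+r^2)\,dz\lesssim rw^2$, we obtain
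\begin{align*}
  \int\zeta^2H\,dz\lesssim\Big(rw^2\int\zeta^2H\,dz\Big)^{1/2}+rw^4.
\end{align*}
Therefore $\int\zeta^2H\,dz\lesssim rw^4$. Writing $\rho-\rho_0=(\rho-\tilde\rho)+\tilde M+u+(\bar\rho-\rho_0)$, we arrive at
\begin{align} \label{eq:flat}
  \int_{\delta/4}^{7\delta/4}\int_{I_5}(\rho-\rho_0)^2\,dt\,dz\lesssim rw^4.
\end{align}

\subsection{Instability}
Define
\begin{align*}
  v=2\sqrt{\rho_0}, \qquad \Psi=\rho+2jJ/v, \qquad S=2|q_t|^2-(\rho-\rho_0)^2.
\end{align*}
Note that $v$ is deterministic and of order $r$. The balance equations become
\begin{align} \label{eq:CR}
  d\Psi=jv\Psi_t\,dz-\frac{2j}{v}\left(S-\tfrac12\rho_{tt}\right)_tdz+dM+\frac{2j}{v}dN.
\end{align}
The leading part is the Cauchy--Riemann equation. This is the well-known ellipticity behind modulational instability~\cite{Lighthill65}, and it is where we need $\beta_2<0$.

Let $\phi$ be a real, even Schwartz function whose Fourier transform is one on $[-1,1]$ and zero outside $[-2,2]$. Set $\phi^k(t)=k\phi(kt)$. Let $f$ be the analytic signal with $\re f=\phi^1-\phi^{1/2}$. Its spectrum lies in $[1/2,2]$. Hence $f$ is entire, and for $y\ge0$ and all $m,n$ we have
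\begin{align} \label{eq:decay}
  |f^{(m)}(x+jy)|\le C_{m,n}\,e^{-y/4}(1+|x|)^{-n}.
\end{align}
Let $k_0$ and $k_1$ be the powers of two closest to $\Lambda^{-1/2}$ and $w$. For a power of two $k$ with $k_0<k\le k_1$, and for $z_1\in[\delta/4,3\delta/4]$ and $t_1\in I_2$, define
\begin{align*}
  F(z,t)&=\chi_4(t)\,kf\big(k(t-t_1)+jkv(z-z_1)\big) \\
  U_k&=\re\int\Psi(z_1,t)F(z_1,t)\,dt \\
  X_k&=2\re\int_{z_1}^{z_1+\delta}1\{z<\tau\}\int(\re F)\,q^*\,d\xi\,dt.
\end{align*}
We write $\av$ for the average over $(z_1,t_1)$.

Integrate $d\int\Psi F\,dt$ from $z_1$ to $z_1+\delta$ by using \eqref{eq:CR}, and take the real part. The term $jv\Psi_t$ cancels against $F_z$, except where a derivative falls on $\chi_4$. On $\set G$, the sum $U_k+X_k$ therefore consists of the following terms.
\begin{itemize}
\item The value at $z_1+\delta$ and the terms with derivatives of $\chi_4$. In these terms the argument of $f$ has modulus at least $c\sqrt\Lambda$. By \eqref{eq:decay}, their averages are smaller than any power of $1/r$.
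\item A term of size at most $v^{-1}\iint(2|SF_t|+\rho|F_{ttt}|)$. Apart from the terms just treated, \eqref{eq:decay} gives $\av|F_t|\lesssim1$ and $\av|F_{ttt}|\lesssim k^2$ at each $(z,t)$, where $F$ is taken to be zero for $z\notin[z_1,z_1+\delta]$. By \eqref{eq:mass} and \eqref{eq:flat}, the average of this term is $\lesssim w^4$.
\item The drift $\nu\iint\re F$, which is $\lesssim\delta$, and the integral against $dN/v$ stopped at $\tau$. By \eqref{eq:bnorm}, the averaged second moment of the latter is $\lesssim w^2/r$.
\end{itemize}
We thus have the first of the two bounds
\begin{align} \label{eq:UX}
  \av\E{|U_k+X_k|\,1_{\set G}}\lesssim w^4, \qquad \av\E{X_k^2}\lesssim r/k.
\end{align}
The second follows from $[X_k]=2\sigma^2\int1\{z<\tau\}\|q\re F\|_b^2\,dz$. Indeed, \eqref{eq:bnorm} and \eqref{eq:decay} show that the average of the integrand over $t_1$ is $\lesssim r^2e^{-kv(z-z_1)/4}$.

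\subsection{Noise Coupling}
The local carrier frequency of $q$ is unknown and may lie outside the noise band. We show that the noise nevertheless drives one of the scales $k$. Let
\begin{align*}
  n_k(z,t_1)=\big\|\chi_4\,q(z,\cdot)\,(\phi^k-\phi^{k/2})(\cdot-t_1)\big\|_b.
\end{align*}
The functions $\phi^k-\phi^{k/2}$ sum to $\phi^{k_1}-\phi^{k_0}$. The Fourier transform of $\phi^{k_1}$ is one on the noise band for large $r$, so $\|\chi_4\phi^{k_1}(\cdot-t_1)\|_b\ge c$. The triangle inequality gives
\begin{align} \label{eq:telescope}
  c\,|q(z,t_1)|\le\sum_kn_k+e_1+e_2
\end{align}
where
\begin{align*}
  e_1=C\int\chi_4|\phi^{k_1}(t-t_1)|\,|q(z,t)-q(z,t_1)|\,dt, \qquad e_2=\big\|\chi_4\,q\,\phi^{k_0}(\cdot-t_1)\big\|_b.
\end{align*}
Consider averages over $(z,t_1)\in[\delta/2,3\delta/4]\times I_2$ on the event $\set G$.
\begin{itemize}
\item The average of $|q|^{1/2}$ is at least $c\sqrt r$ by \eqref{eq:flat}.
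\item The average of $e_1$ is at most $C(w\Lambda\delta)^{-1}\int_0^{2\delta}\int_{I_5}|q_t|\le Cr/\Lambda$.
\item The periodization of $|\phi^{k_0}|$ is at most $C(k_0+1/T)$. By the Cauchy--Schwarz inequality and \eqref{eq:mass}, the average of $e_2^2$ is at most $C(k_0+1/T)r^2$.
\end{itemize}
Take square roots in \eqref{eq:telescope} and use their subadditivity. If $r$ and $T$ are large, then the average of $\sum_k\sqrt{n_k}$ is at least $c\sqrt r$.

Now let $\delta_k=1/(rk\Lambda)\le\delta/4$. For $0\le z-z_1\le\delta_k$ we have $\|F(z,\cdot)-F(z_1,\cdot)\|_1\le C/\Lambda$. Hence $\|q\re F\|_b$ differs from $n_k$ by a term whose average over $t_1$ is at most $Cr/\Lambda$. On $\set G$, Jensen's inequality gives
\begin{align*}
  \delta_k^{-1/4}[X_k]^{1/4}\ge\frac{c}{\delta_k}\int_{z_1}^{z_1+\delta_k}\|q\re F\|_b^{1/2}\,dz.
\end{align*}
There are at most $C\log r$ scales, so we have $\sum_k\delta_k^{-1/4}\av[X_k]^{1/4}\ge c\sqrt r$ on $\set G$.

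We may assume $\Pr[\set G]\ge1/2$. By \eqref{eq:bdg}, there is then a $k$ with $\av\E{|X_k|}\gtrsim\sqrt{r/k}$. Inserting this and \eqref{eq:UX} into \eqref{eq:cancel}, we obtain
\begin{align*}
  \sqrt{r/k}\lesssim w^4+\sqrt{(r/k)\Pr[\set G^c]}.
\end{align*}
We have $k\le2w$ and $w^9=r^{9\theta}$ with $9\theta<1$. The term $w^4$ is thus negligible if $\epsilon$ is small. Hence $\Pr[\set G^c]\gtrsim1$, which proves \eqref{eq:local}.

\subsection{Arbitrary Launch Signals}
Let $(z_0,t_0)$ be uniform on $[0,1/2]\times[0,T]$ and independent of the signal and noise. For a power of two $r$, let $m_r$ be the integral of $\rho(z_0,t)$ over $|t-t_0|\le r^\epsilon$. Let $r_0$ be the power of two with $P/8<r_0^2\le P/2$. By periodicity, only finitely many $r\ge r_0$ satisfy $m_r\ge r^{2+\epsilon}$. Let $\set A_r$ be the event that $r$ is the largest of them.

On $\set A_r$, the field shifted by $(z_0,t_0)$ satisfies \eqref{eq:hyp} with $C_0=2^{4+8/\epsilon}$. The mean of the shifted integral $\int_0^{2\delta}D\,dz$ is $\lesssim K/r$. The Markov property, \eqref{eq:local}, and Markov's inequality give
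\begin{align*}
  \Pr[\set A_r]\lesssim K/(r^2w^2).
\end{align*}
We have $m_{r_0}\lesssim r^2$ on $\set A_r$, and $m_{r_0}<r_0^{2+\epsilon}$ if no $\set A_r$ occurs. Since $\E{m_{r_0}}\ge2r_0^\epsilon P$, we find that
\begin{align*}
  2P\le P/2+CK\sum_{r\ge r_0}r^{-2\theta+A\epsilon}.
\end{align*}
The sum is geometric, so $K\ge cP^{1+\theta-A\epsilon/2}$. Choosing $\theta$ near $1/9$ and $\epsilon$ small, and using \eqref{eq:KW}, we have proved the following.

\begin{theorem} \label{thm:fixed}
Let $\sigma,b>0$ and $0<\alpha<1/18$. There are constants $P_0$ and $T_0$ such that, for all $T\ge T_0$, every launch signal with power $P\ge P_0$ has
\begin{align} \label{eq:W1}
  W\ge\sqrt{K/(P+\nu)}\ge P^\alpha.
\end{align}
\end{theorem}

\section{Wideband Noise}
\label{sec:wide}
The model in~\cite{Kramer15} takes the noise band to be much wider than the signal band. The noise can then seed the fastest instability, which has frequencies of order $\sqrt P$. We exploit this with two further ideas.
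\begin{enumerate}
\item Use the Zakharov--Shabat system~\cite{Zakharov72} to construct a coordinate for the unstable mode that is valid far below the size of the nonlinear terms. See~\cite{Grinevich18} for a related use of this system without noise.
\item Use analyticity in the spectral parameter to remove the influence of the field outside a short window.
\end{enumerate}

\subsection{Local Problem}
Consider \eqref{eq:nls} for $z\ge0$ with a small noise level $s$ in place of $\sigma$. Set
\begin{align*}
  \ell=200\log(1/s), \qquad \epsilon=\ell^{-A_0}, \qquad \eta=\epsilon^{1/3}.
\end{align*}
We now write $x\lesssim y$ if $x\le\ell^Ay$, where $A$ does not depend on $A_0$. We choose the absolute constant $A_0$ large and then take $s$ small. Suppose that $q(0,\cdot)$ is deterministic and that, for some $r\in[1,2]$,
\begin{align} \label{eq:hyp2}
  b\ge1, \quad T\ge4\ell, \quad \nu\le\epsilon^2, \quad |q(0,t)-r|\le\epsilon \text{ for } -\ell\le t\le2\ell.
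\end{align}
Let $D(z)=\int_{-\ell}^{2\ell}|q_t|^2dt+|q_t(z,0)|^2+|q_t(z,\ell)|^2$. We will show that
\begin{align} \label{eq:local2}
  \Pr\left[\int_0^\ell D\,dz>\epsilon^2\right]\ge\frac12.
\end{align}

Let $\chi$ be a smooth cutoff that is one on $[0,\ell]$ and zero outside $[-\ell,2\ell]$, and write $\langle f\rangle=\int\chi^2f/\int\chi^2$. Stop the martingale parts of $\langle\rho\rangle$ and $\langle q\rangle$ when $\langle\rho\rangle$ reaches 9. Their variances are $\lesssim s^2$, so they stay below $\epsilon$ on $[0,\ell]$ with probability at least $3/4$. Let $\set G$ be the event that they do so and that $\int_0^\ell D\le\epsilon^2$. It suffices to show that $\Pr[\set G]\le1/4$.

On $\set G$, equation \eqref{eq:rho} gives $|\langle\rho\rangle-r^2|\lesssim\epsilon$, so the level 9 is not reached. We have $|\langle q_{tt}\rangle|\lesssim\sqrt D$, and $|q-\langle q\rangle|\lesssim\sqrt D$ on $[-\ell,2\ell]$. By \eqref{eq:nls}, the average $\bar q=\langle q\rangle$ thus satisfies
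\begin{align*}
  \bar q(z)=r+\int_0^z2j|\bar q|^2\bar q\,dz'+e(z), \qquad |e(z)|\lesssim\epsilon.
\end{align*}
Solve this as a linear equation for $\bar q-e$ with the imaginary coefficient $2j|\bar q|^2$. We first obtain $||\bar q|-r|\lesssim\epsilon$, and then $|\bar q-re^{2jr^2z}|\lesssim\epsilon$. The rotated field $p=qe^{-2jr^2z}$ therefore has $\langle|p-r|^2\rangle\lesssim\epsilon$. On $\set G$ we conclude that
\begin{align}
  &\int_0^\ell|p-r|\,dt<\eta, \quad 0\le z\le\ell \label{eq:close1}\\
  &\int_0^\ell\left(|p-r|+|p-r|^2+|p_t|\right)dz\le\eta, \quad t\in\{0,\ell\}. \label{eq:close2}
\end{align}
Let $\tau$ be the first $z$ at which \eqref{eq:close1} fails. The rotation does not change the law of the noise, so we write
\begin{align} \label{eq:p}
  dp=j\left(p_{tt}+2(|p|^2-r^2)p\right)dz+d\xi.
\end{align}

\subsection{Riccati Equations}
Let $k$ range over the complex square $|\re k-1/4|\le1/20$, $|\im k|\le1/20$. Define
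\begin{align*}
  \mu=\sqrt{r^2-k^2}, \qquad n_0=(-\mu+jk)/r, \qquad \lambda=4\mu k.
\end{align*}
These are analytic in $k$, and $\re\lambda\ge1/2$. The Riccati form of the Zakharov--Shabat system uses the polynomials
\begin{align*}
  \set T(n)&=-p^*-2\mu n-pn^2 \\
  \set Z(n)&=(jp_t^*-2j\mu p^*)-2j(2\mu^2+|p|^2-r^2)n-(jp_t+2j\mu p)n^2.
\end{align*}
Let primes denote derivatives in $n$, and let $\dot p$ be the drift in \eqref{eq:p}. Comparing coefficients of $n$ verifies that
\begin{align} \label{eq:compat}
  \set T'\set Z-\set Z'\set T-\partial_t\set Z=\dot p^*+n^2\dot p.
\end{align}
If $p\equiv r$, then $\set T(n_0)=\set Z(n_0)=0$, $\set T'(n_0)=-2jk$, and $\set Z'(n_0)=\lambda$.

For $\im k\le0$ and $z\le\tau$, let $n(z,t)$ solve $n_t=\set T(n)$ on $[0,\ell]$ with $n(z,0)=n_0$. We have $|e^{-2jkt}|\le1$. Duhamel's formula and \eqref{eq:close1} thus show that $n$ exists, is analytic in $k$, and satisfies $|n-n_0|\le C\eta$. It follows that
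\begin{align} \label{eq:Omega}
  \Omega(t):=\exp\int_t^\ell\set T'(n)\,dt' \quad\text{satisfies}\quad \left|\Omega(t)e^{2jk(\ell-t)}-1\right|\lesssim\eta.
\end{align}
By It\^o's formula and \eqref{eq:compat}, the defect $\Delta=dn-\set Z(n)\,dz$ obeys the linear equation
\begin{align*}
  \Delta_t=\set T'(n)\Delta-d\xi^*-n^2d\xi-p\,d[n,n]-2n\,d[p,n]
\end{align*}
with $\Delta=-\set Z(n_0)\,dz$ at $t=0$. Hence $y(z)=n(z,\ell)-n_0$ satisfies
\begin{align} \label{eq:y}
  dy=\set Z(n_0+y)\big|_{t=\ell}\,dz-\Omega(0)\set Z(n_0)\big|_{t=0}\,dz+d\Xi+R\,dz
\end{align}
where $d\Xi=-\int_0^\ell\Omega\,(d\xi^*+n^2d\xi)\,dt$ and $R$ collects the It\^o terms. The quadratic variations of $n(\cdot,t)$ and $p(\cdot,t)$ grow at rates $\lesssim s^2$ and $\nu$, respectively. The Kunita--Watanabe inequality thus gives $|R|\lesssim s(s+\sqrt\nu)\lesssim s\eta$.

We now work on $\set G$. By \eqref{eq:close2} we have $\set Z(n_0+y)|_{t=\ell}=\lambda y+e_0+e_1y+e_2y^2$, where $\int(|e_0|+|e_1|)\,dz\le C\eta$ and $\int|e_2|\,dz\le C\ell$. Let $\tilde y$ solve the noiseless equation $\tilde y_z=\set Z(n_0+\tilde y)|_{t=\ell}$ backward from $\tilde y(\ell)=0$. Since $\re\lambda>0$, this solution exists, is analytic in $k$, and has $|\tilde y|\le C\eta$ on the \emph{entire} square.

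The difference $y-\tilde y$ solves a linear equation with the integrating factor
\begin{align*}
  \Theta(z)=\exp\left(-\lambda z-\int_0^z\big(e_1+e_2(y+\tilde y)\big)\,dz'\right).
\end{align*}
The supremum and the total variation of $\Theta-e^{-\lambda z}$ are $\lesssim\eta$. From \eqref{eq:y} we obtain
\begin{align} \label{eq:y0}
  y(0)=\tilde y(0)+\Theta(\ell)y(\ell)+\int_0^\ell\Theta\,\Omega(0)\set Z(n_0)\big|_{t=0}\,dz-\int_0^\ell\Theta\,(d\Xi+R\,dz).
\end{align}
The factor $\Theta$ depends on the future, but it has finite variation. The last integral is thus defined pathwise through integration by parts.

\subsection{Boundary Terms}
The first and third terms on the right-hand side of \eqref{eq:y0} can be much larger than the noise. We remove them with the functional
\begin{align*}
  \set F[f]=\int_{1/5}^{3/10}f(k)\,e^{jk\ell-20\ell(k-1/4)^2}\,dk.
\end{align*}
The first term is analytic and bounded on the square. Shifting the contour to $\im k=1/40$ shows that it contributes at most $Ce^{-\ell/80}\le s^2$. The third term is analytic on the lower half of the square, where it is at most $Ce^{2\ell\im k}$ by \eqref{eq:Omega}. Shifting the contour to $\im k=-1/40$ gives the same bound. In both cases the vertical sides contribute at most $Ce^{-\ell/20}$. The second term is at most $Ce^{-\ell/2}$.

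Consider the last term for real $k$. Replacing $\Theta$ by $e^{-\lambda z}$ costs $\lesssim\eta\sup_{z\le\min(\tau,\ell)}|\Xi|$, and this has mean $\lesssim\eta s$. The resulting integrand is adapted. We next replace $\Omega$ by $e^{-2jk(\ell-t)}$ and $n$ by $n_0$. By It\^o's isometry for the integral stopped at $\tau$, this also costs $\lesssim\eta s$ in the mean. We thus have
\begin{align} \label{eq:UX2}
  \E{|U-X|\,1_{\set G}}\lesssim\eta s
\end{align}
where $U=\set F[y(0)]$ is deterministic and
\begin{align*}
  X=\int_0^\ell\!\!\int_0^\ell(g_1\,d\xi^*+g_2\,d\xi)\,dt, \quad
  g_1=\set F\big[e^{-\lambda z-2jk(\ell-t)}\big], \quad g_2=\set F\big[n_0^2e^{-\lambda z-2jk(\ell-t)}\big].
\end{align*}

The variable $X$ is Gaussian, and its two parts are orthogonal because the noise is proper. We bound its variance from below. Fix $z\le1$ and view $g_1$ as a function of $t$ on the real line. Its spectrum lies in $[0.4,0.6]$, so Plancherel's theorem gives $\|g_1\|_2^2\ge c/\sqrt\ell$ and $\|\partial_tg_1\|_2\le0.6\|g_1\|_2$.

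The same contour shifts show that the values of $g_1$ at $t=0,\ell$, and its $L^2$ norm outside $[0,\ell]$, are at most $Cs^2$. Integrate the Fourier coefficients of $g_11_{[0,\ell]}$ by parts. Since $b\ge1$, the part of this function outside the noise band has norm at most $0.6\|g_1\|_2+Cs^2$. Hence $\|g_11_{[0,\ell]}\|_b\ge0.3\|g_1\|_2$, and so $\E{|X|^2}\gtrsim s^2$.

The real or imaginary part of $X$ thus has variance $\gtrsim s^2$, which gives $\Pr[|U-X|\le s\sqrt\eta]\lesssim\sqrt\eta$. Together with \eqref{eq:UX2} and Markov's inequality, we have $\Pr[\set G]\lesssim\sqrt\eta$. This is at most $1/4$ for large $A_0$, and \eqref{eq:local2} follows.

\subsection{Signals with Bounded Kurtosis}
We return to the original channel and let $\Gamma=\log(P^{3/2}/\sigma^2)$. Suppose that $\kappa\ge1$, that $\Gamma$ is large, and that
\begin{align} \label{eq:hyp3}
  Q(0)\le\kappa P^2, \quad b\ge7\sqrt{\kappa P}, \quad \nu\le P, \quad \min\big(P,T\sqrt P\big)\ge\Gamma^{A}.
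\end{align}
The condition $\nu\le P$ says that the SNR is at least one. We may assume $K\le P^2$.

Let $(z_0,t_0)$ again be uniform on $[0,1/2]\times[0,T]$, and let $q_0=q(z_0,t_0)$. Equation \eqref{eq:energy} gives $Q(z)\le K(z)+(\kappa+8)P^2$, and so $\E{|q_0|^4}\le11\kappa P^2$. The values $|q_0|>7\sqrt{\kappa P}$ thus contribute at most $P/4$ to $\E{|q_0|^2}\ge P$. The same is true for the values $|q_0|<\sqrt P/2$.

Cover the remaining values with intervals $[x,2x)$, where $x=2^i\sqrt P/2\le7\sqrt{\kappa P}$. The rescaled field
\begin{align*}
  x^{-1}q(z_0+z/x^2,\,t_0+t/x)
\end{align*}
solves \eqref{eq:nls} with $s^2=\sigma^2/x^3$, noise band $b/x$, period $Tx$, and noise power $\nu/x^4$. Its parameter $\ell$ is of order $\Gamma$, and the box $0\le z\le\ell$ fits inside the fiber.

Suppose $x\le|q_0|<2x$. After a constant phase rotation, the rescaled field satisfies \eqref{eq:hyp2} unless it has $3\ell\int_{-\ell}^{2\ell}|q_t(0,t)|^2dt>\epsilon^2$. This integral and $\int_0^\ell D\,dz$ both have mean $\lesssim K/x^4$. By \eqref{eq:local2} and Markov's inequality, we obtain
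\begin{align*}
  \Pr[x\le|q_0|<2x]\le\Gamma^AK/x^4.
\end{align*}
Multiplying by $4x^2$ and summing gives $P/2\le C\Gamma^AK/P$. We have proved the following.

\begin{theorem} \label{thm:wide}
There is an absolute constant $A$, and for each $\kappa\ge1$ a constant $\Gamma_0$, such that \eqref{eq:hyp3} and $\Gamma\ge\Gamma_0$ imply
\begin{align} \label{eq:W2}
  W\ge\sqrt{K/(P+\nu)}\ge\sqrt P\,/\,\Gamma^{A}.
\end{align}
\end{theorem}

\section{Capacity Bound}
\label{sec:capacity}
We again fix $\sigma$ and $b$. A noiseless receiver that sees frequencies outside the noise band has infinite capacity even for a linear channel, see~\cite{Kramer18}. We therefore consider filter-and-sample receivers inside the band, and we add no receiver noise.

Let $g$ be a Schwartz pulse with spectrum in $[-b,b]$ whose shifts by multiples of $T_s$ are orthonormal. Let $T=LT_s$ and
\begin{align*}
  Y_l(z)=\int q(z,t)\,g(t-lT_s)^*\,dt, \quad l=1,\ldots,L.
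\end{align*}
The receiver observes the vector $\ul Y$ of values at $z=1$. The output of any ideal low-pass filter with cutoff below $b$ is a function of such a vector for a suitable $g$. The constants in this section depend on $\sigma$, $b$, and the receiver only.

\subsection{Conditional Entropy}
Given the launch signal, the $Y_l$ satisfy \eqref{eq:drift}. Let $u_l(t)=1/(1+(t-lT_s)^2)$ and define
\begin{align*}
  m_l=\int u_l\rho\,dt, \qquad D_l=\int u_l|q_t|^2dt, \qquad Z_l=1+\sup_zm_l+\int_0^1D_l\,dz.
\end{align*}
Since $|u_l'|\le u_l$, we have $\sup_tu_l\rho\le m_l+2\sqrt{m_lD_l}$. Moving the derivatives in \eqref{eq:nls} onto $g$, we compute
\begin{align*}
  |d_l|^2\le C\Big(\int u_l^{3/2}\left(|q|+|q|^3\right)dt\Big)^2\le C\left(m_l+m_l^3+m_l^{5/2}D_l^{1/2}\right).
\end{align*}
Hence $\int_{1-x}^1|d_l|^2dz\le C\sqrt x\,Z_l^3$, and so $\hat k_l\le C+C\log Z_l$.

By \eqref{eq:rho}, the drift of $m_l$ is at most $m_l+D_l+C$, and its quadratic variation grows at a rate of at most $Cm_l$. Doob's inequality and averaging over $l$ give $L^{-1}\sum_l\E{Z_l}\le C(1+P+K)$. Using \eqref{eq:entropy} and Jensen's inequality, we have
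\begin{align} \label{eq:lower}
  h(\ul Y\,|\,q(0,\cdot))\ge-CL\log(2+P+K).
\end{align}

\subsection{Output Entropy}
Bessel's inequality and the maximum entropy bound for complex vectors~\cite{Neeser93} give
\begin{align} \label{eq:upper}
  h(\ul Y)\le L\log\big(\pi e\,T_s(P+\nu)\big).
\end{align}
Subtracting \eqref{eq:lower} from \eqref{eq:upper}, we have
\begin{align*}
  \frac1TI(q(0,\cdot);\ul Y)\le C\log(2+P+K)\overset{(a)}{\le}C\log(2+W)
\end{align*}
where $(a)$ follows by \eqref{eq:KW} and by Theorem~\ref{thm:fixed}, which gives $P\le\max(P_0,W^{20})$. Moreover, $\log(2+W)/W$ decreases with $W$, so we can apply \eqref{eq:W1} a second time. This proves our main result.

\begin{theorem} \label{thm:cap}
Fix $\sigma,b>0$, a receiver as above, and $0<\alpha<1/18$. There are constants $C$, $P_0$, and $T_0$ such that, for all $T=LT_s\ge T_0$, every launch signal of any power satisfies
\begin{align} \label{eq:cap}
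  \frac1TI(q(0,\cdot);\ul Y)\le C\log(2+W).
\end{align}
If the launch power is $P\ge P_0$, then the spectral efficiency satisfies
\begin{align} \label{eq:se}
  \frac{I(q(0,\cdot);\ul Y)}{TW}\le C\,\frac{\log P}{P^\alpha}.
\end{align}
\end{theorem}

\section{Discussion}
\label{sec:discussion}
\subsection{Spectral Efficiency}
By Fano's inequality, \eqref{eq:cap} limits the rate of every reliable sequence of codes whose rms bandwidth along the fiber is at most $W$. No power constraint appears. For $\gamma=0$ the same problem has infinite capacity, so the limit is caused by the nonlinearity. Similarly, \eqref{eq:se} shows that no shaping, precoding, or detection method prevents the spectral efficiency from eventually falling to zero.

One proposal in~\cite{Kramer15} is to define bandwidth through the out-of-band interference. Suppose that the power spectrum at each position, normalized by the total power, must lie below a fixed mask. If the mask has a finite second moment, then $W$ is bounded and \eqref{eq:cap} applies.

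Theorem~\ref{thm:wide} identifies the scale of the effect. In physical units, with $W$ in Hertz, it states that
\begin{align*}
  P\le\frac{|\beta_2|}{\gamma}(2\pi W)^2\,\Gamma^{2A}.
\end{align*}
The noise level enters only through the logarithm $\Gamma$. Better amplifiers thus do little to increase the power that fits into a given bandwidth.

The exponent $1/2$ in \eqref{eq:W2} cannot be improved under the conditions \eqref{eq:hyp3}. To see this, take a constant launch signal with $b=7\sqrt P$ and $T=\Gamma^A/\sqrt P$. With $m=\int_0^T\rho\,dt$ we have $\int\rho^2\le m^2/T+2m^{3/2}\|q_t\|_2$, and \eqref{eq:energy} gives $W\le C\Gamma^A\sqrt P$. Simulations suggest the same square-root scaling for long periods~\cite{Agafontsev15}. In contrast, we do not expect the exponent $1/18$ to be tight. We have not evaluated the constants, so the results do not give a numerical limit for installed links.

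\subsection{Extensions}
First, suppose the receiver observes the field at all frequencies but has white thermal noise of density $\sigma_r^2>0$, as in~\cite{Kramer18}. The rate is then at most $(P+\nu)/\sigma_r^2$. Theorem~\ref{thm:fixed} again bounds the capacity in terms of $W$ alone.

Second, Theorems~\ref{thm:fixed} and~\ref{thm:cap} hold for the Manakov equation with any fixed number of polarizations or modes that have independent noise of equal strength. One takes $\rho=q^\dag q$ and $J=\im(q^\dag q_t)$, and $\nu$ becomes the total noise power. The balance equations keep their form, and Secs.~\ref{sec:fixed} and~\ref{sec:capacity} do not use integrability.

Third, the proofs use only the average $K$ along the fiber. All three theorems thus remain valid if $W$ is replaced by the smaller, averaged bandwidth $\sqrt{K/(P+\nu)}$.

Finally, the sign of the dispersion is essential. For $\beta_2>0$ the noiseless flow preserves $\int(|q_t|^2+\rho^2)\,dt$. For a constant launch signal, It\^o's formula and $Q(z)\ge P(z)^2$ give $K(z)\le2\nu P+\nu^2+\nu b^2$. The rms bandwidth then stays bounded at all powers, so Theorem~\ref{thm:fixed} fails.

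\section{Conclusions}
\label{sec:conclusions}
Noise and anomalous dispersion force every strong signal to broaden. As a result, the NLSE waveform channel has a true nonlinear Shannon limit at each rms bandwidth, and its in-band spectral efficiency vanishes at high power. Three questions remain open: whether the square-root law holds for a fixed amplifier band, whether it holds for the 99\% power bandwidth as it does in the dispersion-free model of~\cite{Kramer18}, and whether the number of bits per second is bounded when only the transmitter and receiver are bandlimited.

\end{document}
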